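\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\CD{{\cal D}}
\def\der{\partial}
\def\Dim{{\rm Dim}}
\def\N{\mathbb{N}}

\begin{document}

\title{A short proof of the inequality of Bernstein, with multiplicity one, for rings of differential operators in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\CD$ be the ring of differential operators on $K[x_1,\ldots ,x_n]$, where $K$ is any field of characteristic $p>0$. Bavula proved that every nonzero finitely generated $\CD$-module has dimension at least $n$. We deduce this in a few lines from two properties of the operator $\der_1^{[q-1]}\cdots \der_n^{[q-1]}$, where $q$ is a power of $p$. The same two properties give the sharp form of the theorem: the {\em multiplicity} is at least $1$, and the length of a holonomic module is at most its multiplicity. No prime ideals, localizations, field extensions or induction on $n$ are used.

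$$ {\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The operator $\Delta_q$ and the inequality of Bernstein.
\item Free submodules, multiplicity, and the length of holonomic modules.
\end{enumerate}
\end{abstract}

\section{Introduction}

We fix a field $K$ of characteristic $p>0$ and an integer $n\geq 1$. We write $P_n=K[x_1,\ldots ,x_n]$, and $\CD =\CD (P_n)$ for the ring of $K$-linear differential operators on $P_n$. Modules are left modules and $\N =\{ 0,1,\ldots \}$.

Over a field of characteristic zero, the inequality of Bernstein \cite{Ber} says that a nonzero finitely generated module over the $n$'th Weyl algebra has Gelfand-Kirillov dimension at least $n$. In characteristic $p$ the ring $\CD$ is neither finitely generated nor Noetherian, and it has many nilpotent elements. Bavula \cite{Bav} found the right notion of dimension for it and proved the corresponding inequality. We show that the nilpotent elements lead to a very short proof of his theorem.

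{\bf The canonical filtration and the dimension}. For $\alpha ,\beta \in \N^n$, put $|\alpha |=\sum_j\alpha_j$ and $\binom{\alpha}{\beta}=\prod_j\binom{\alpha_j}{\beta_j}$. Let $\der^{[\beta ]}=\der_1^{[\beta_1]}\cdots \der_n^{[\beta_n]}$ be the linear map $x^\alpha \mapsto \binom{\alpha}{\beta}x^{\alpha -\beta}$. The products $x^\alpha \der^{[\beta ]}$ form a $K$-basis of $\CD$. Those with $|\alpha |+|\beta |\leq i$ span a subspace $F_i$, and $F_iF_j\subseteq F_{i+j}$ (see \cite[Section 4]{Bav} or \cite[Section 2]{Lyu}).

{\it Definition} \cite{Bav}. For a $\CD$-module $M$ generated by a finite dimensional subspace $M_0$,
$$\Dim (M):=\inf \{ r\in \mathbb{R}\, |\, \dim_K(F_iM_0)\leq i^r\;\; {\rm for}\;\; i\gg 0\} .$$
This number is independent of $M_0$. The module $M$ is {\em holonomic} if $\dim_K(F_iM_0)=O(i^n)$.

{\bf The inequality of Bernstein}. The last assertion of the following theorem is the main theorem of \cite{Bav} (Theorem 1.4 there).

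\begin{theorem}\label{main}
Let $v$ be a nonzero element of a $\CD$-module. Then
$$\dim_K(F_{2n(q-1)}v)\geq q^n\quad \hbox{for every power $q$ of $p$.}$$
Consequently, $\Dim (M)\geq n$ for every nonzero finitely generated $\CD$-module $M$.
\end{theorem}

{\bf Multiplicity and holonomic modules}. For $J\subseteq \{ 1,\ldots ,n\}$, let $\Lambda_J$ be the span of the elements $x^\alpha \der^{[\beta ]}$ such that $\beta$ is supported on $J$ and $\alpha$ on the complement of $J$. It is a commutative subalgebra of $\CD$, and $\dim_K(\Lambda_J\cap F_i)=\binom{n+i}{n}$.

\begin{theorem}\label{free}
Let $v$ be a nonzero element of a $\CD$-module. There are a subset $J$ and a monomial $x^\mu$ such that $w=x^\mu v$ has zero annihilator in $\Lambda_J$. In particular,
$$\dim_K(F_{i+|\mu |}v)\geq \dim_K((\Lambda_J\cap F_i)w)=\binom{n+i}{n}\quad \hbox{for all $i\geq 0$.}$$
\end{theorem}

In the language of \cite[Theorem 9.5]{Bav}, the algebras $\Lambda_J$ form a holonomic set of subalgebras with multiplicity $1$. The constant $1$ is attained by $P_n$. Theorem \ref{free} also strengthens \cite[Theorem 9.3]{Bav}, which finds a free submodule, possibly of higher rank, over a possibly smaller subalgebra of some $\Lambda_J$. The bound on the length of a holonomic module \cite[Theorem 9.6]{Bav} follows at once (Corollary \ref{length}).

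{\bf Earlier proofs}. Two approaches are known for arbitrary finitely generated modules.

The first is Joseph's argument for the Weyl algebra \cite[Theorem 9.4.2]{Cou}, extended in \cite[Theorems 3.1 and 4.2]{Bav} and recast in \cite[Section 3]{AHJ}. One proves by induction that $1\in F_iaF_i$ for {\em every} nonzero $a\in F_i$, embeds $F_i$ in ${\rm Hom}_K(F_iM_0,F_{2i}M_0)$, and compares growth. This gives $\Dim (M)\geq n$, but not the multiplicity $1$.

The second approach \cite[Section 9]{Bav} does give the multiplicity $1$. Its simplest version known to us is due to Lyubeznik \cite{Lyu}. He extends scalars to the algebraic closure, chooses an associated prime and a separating transcendence basis, and localizes. He then reduces to the socle of $\CD /\CD \mathfrak{m}$ for a rational maximal ideal $\mathfrak{m}$.

The proof below applies commutators to just {\em one} explicit operator $\Delta_q$, and then writes down the required linearly independent vectors in the module itself. Unlike the arguments of Joseph and Lyubeznik, it works only in prime characteristic.

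{\bf Sources of the ideas}. Lemma \ref{delta} is an elementary fragment of the well-known matrix algebra structure behind Cartier descent \cite[Theorem 5.1]{Katz}. B{\o}gvad \cite{Bog} used such descent to prove finite length for his filtration holonomic modules. The number $q^n$ also appears in \cite[Corollary 8.6]{Bav} and \cite[Proposition 2.7]{FX}, as a divisor of the dimension of finite dimensional modules over truncations of $\CD$. Commutators with the $x_j$ are taken from Joseph's argument, and isolating an extreme term of a relation is a standard device (compare \cite[Proposition 2.4]{Lyu}). What we add is the use of $\Delta_q$ to bound $\dim_K(F_iv)$ directly, and the choice of $J$ from the least monomial $x^\lambda$ with $\Delta_qx^\lambda v\neq 0$.

\section{The operator $\Delta_q$ and the inequality of Bernstein}

This section contains the only lemma of the paper and the proof of Theorem \ref{main}.

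{\bf The relations}. Let $e_1,\ldots ,e_n$ be the standard basis of $\mathbb{Z}^n$. Evaluation on monomials gives
\begin{equation}\label{rel}
\der^{[\beta ]}\der^{[\gamma ]}=\binom{\beta +\gamma}{\gamma}\der^{[\beta +\gamma ]},\qquad [\der^{[\beta ]},x_j]=\der^{[\beta -e_j]},
\end{equation}
where $\der^{[\beta -e_j]}:=0$ if $\beta_j=0$. We write $\leq$ for the componentwise order on $\N^n$ and $\prec$ for the lexicographic order. The latter is a well-ordering compatible with addition.

{\it Definition}. For a power $q$ of $p$ (possibly $q=1$), put
$$\omega =\omega_q:=(q-1,\ldots ,q-1),\qquad \Delta =\Delta_q:=\der^{[\omega ]}.$$

\begin{lemma}\label{delta}
\begin{enumerate}
\item If $v$ is a nonzero element of a $\CD$-module, then $\Delta x^\lambda v\neq 0$ for some $\lambda \leq \omega$.
\item Let $\beta ,\gamma \leq \omega$. Then $\der^{[\omega -\beta ]}\der^{[\beta ]}=\pm \Delta$, and $\der^{[\omega -\beta ]}\der^{[\gamma ]}=0$ if $\beta \prec \gamma$.
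\end{enumerate}
\end{lemma}

{\it Proof}. 1. By (\ref{rel}), taking $q-1$ commutators with each $x_j$ turns $\Delta$ into $1$. Expanding them gives $1=\sum_{\lambda \leq \omega}f_\lambda \Delta x^\lambda$ with $f_\lambda \in P_n$. Apply this identity to $v$.

2. By (\ref{rel}), $\der^{[\omega -\beta ]}\der^{[\gamma ]}$ is $\der^{[\omega -\beta +\gamma ]}$ times $\prod_j\binom{q-1+\gamma_j-\beta_j}{\gamma_j}$. Since $(1+t)^q\equiv 1$ modulo $t^q$ in $K[[t]]$, the $j$'th factor is the coefficient of $t^{\gamma_j}$ in $(1+t)^{\gamma_j-\beta_j-1}$. It is $\pm 1$ if $\gamma_j=\beta_j$, and $0$ if $\gamma_j>\beta_j$. The second case occurs for some $j$ when $\beta \prec \gamma$. $\Box$

\medskip

{\it Proof of Theorem \ref{main}}. By Lemma \ref{delta}.(1), there is $w=x^\lambda v$ with $\lambda \leq \omega$ and $\Delta w\neq 0$. The $q^n$ vectors $\der^{[\gamma ]}w$, $\gamma \leq \omega$, lie in $F_{2n(q-1)}v$, and they are linearly independent. Indeed, in a nontrivial relation $\sum c_\gamma \der^{[\gamma ]}w=0$, let $\beta$ be the $\prec$-least index with $c_\beta \neq 0$. Applying $\der^{[\omega -\beta ]}$ leaves $\pm c_\beta \Delta w=0$ by Lemma \ref{delta}.(2), a contradiction.

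For the last assertion, take $0\neq v\in M_0$. Given $i$, let $q$ be the largest power of $p$ with $2n(q-1)\leq i$. Then $\dim_K(F_iM_0)\geq q^n>(\frac{i}{2np})^n$, and so $\Dim (M)\geq n$. $\Box$

\section{Free submodules, multiplicity, and the length of holonomic modules}

To get the sharp constant, we repeat the argument with $\lambda$ chosen as small as possible and let $q$ grow. The coordinates of $\lambda$ that stay bounded supply the derivatives in $\Lambda_J$, and the others supply the variables.

\medskip

{\it Proof of Theorem \ref{free}}. For each power $q$ of $p$, let $\lambda (q)$ be the $\prec$-least element of $\N^n$ with $\Delta_qx^{\lambda (q)}v\neq 0$. It exists by Lemma \ref{delta}.(1). Pass to an infinite subsequence of the powers $q$ along which each coordinate $\lambda_j(q)$ is either constant or tends to infinity. Let $J$ be the set of constant coordinates. Put $\mu_j=\lambda_j(q)$ for $j\in J$, $\mu_j=0$ for $j\notin J$, and $w=x^\mu v$.

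Suppose that $aw=0$, where $0\neq a=\sum c_{\sigma \gamma}x^\sigma \der^{[\gamma ]}\in \Lambda_J$. Fix $q$ in the subsequence so large that, with $\lambda =\lambda (q)$, all the terms of $a$ satisfy $\gamma \leq \omega$ and $\sigma \leq \lambda -\mu$. Let $\beta$ be the $\prec$-least $\gamma$ that occurs in $a$, and let $\alpha$ be the $\prec$-greatest $\sigma$ with $c_{\sigma \beta}\neq 0$. The monomials $x^{\lambda -\mu -\alpha}$ and $x^\sigma$ involve only variables outside $J$, so they commute with each $\der^{[\gamma ]}$ in $a$. Hence
\begin{eqnarray*}
0\;=\;\der^{[\omega -\beta ]}x^{\lambda -\mu -\alpha}\, aw&=&\sum_{\sigma ,\gamma}c_{\sigma \gamma}\, \der^{[\omega -\beta ]}\der^{[\gamma ]}x^{\lambda -\alpha +\sigma}v\\
&=&\pm \sum_\sigma c_{\sigma \beta}\, \Delta x^{\lambda -\alpha +\sigma}v\;=\;\pm c_{\alpha \beta}\, \Delta x^\lambda v\;\neq \;0.
\end{eqnarray*}
The terms with $\gamma \neq \beta$ vanish by Lemma \ref{delta}.(2). Those with $\sigma \prec \alpha$ vanish because $\lambda -\alpha +\sigma \prec \lambda$. This contradiction proves the theorem. $\Box$

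\medskip

{\it Remark}. The factor $x^\mu$ cannot be omitted. For $n=1$, the nonzero class of $\der_1^{[p-1]}$ in $\CD /\CD x_1$ is killed by both $x_1^p$ and $\der_1^{[1]}$.

\medskip

{\bf The length of a holonomic module}. The remaining step is the usual count, as in \cite[Theorem 9.2]{Bav} and \cite[Theorem 3.5]{Lyu}. We use a lower limit because the limit need not exist \cite{KLZ}.

\begin{corollary}\label{length}
Let a $\CD$-module $M$ be the union of finite dimensional subspaces $M_0\subseteq M_1\subseteq \cdots$ with $F_iM_j\subseteq M_{i+j}$. Then the length of $M$ is at most
$$e:=n!\, \liminf_{i\to \infty}\frac{\dim_K(M_i)}{i^n}.$$
In particular, $e\geq 1$ if $M\neq 0$, and holonomic modules have finite length.
\end{corollary}

{\it Proof}. Let $0=N_0\subsetneq N_1\subsetneq \cdots \subsetneq N_t$ be submodules of $M$. By Theorem \ref{free}, for each $s=1,\ldots ,t$ there are $J_s$ and $w_s\in N_s$ such that the image of $w_s$ in $N_s/N_{s-1}$ has zero annihilator in $\Lambda_{J_s}$. A relation $\sum_sa_sw_s=0$ with $a_s\in \Lambda_{J_s}$ must be trivial: otherwise take the largest $s$ with $a_s\neq 0$ and reduce modulo $N_{s-1}$. Choose $c$ such that $M_c$ contains all the $w_s$. Then $M_{i+c}$ contains $\bigoplus_s(\Lambda_{J_s}\cap F_i)w_s$, which has dimension $t\binom{n+i}{n}$. Letting $i\to \infty$ gives $t\leq e$. For a holonomic module, $e$ is finite when $M_i=F_iM_0$. $\Box$

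\end{document}
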